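# Global stability of rarefaction waves for a viscous radiative and reactive gas without smallness assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gong, He and Liao proved that rarefaction waves of the one-dimensional viscous radiative and reactive gas are stable under large perturbations if both the radiation constant and the wave strength are small, depending on the perturbation. We remove both assumptions for conductivity exponents $3\le b\le 8$ and $9/7\le C_v/R\le 8$. This includes the physical case $b=3$, $C_v=3R/2$. For all $b\ge0$, we also prove large-data stability of weak waves and of sufficiently developed strong waves, with an arbitrary radiation constant.

## 1. Introduction

We consider, for $x\in\mathbb R$,

$$v_t=u_x,\qquad u_t=\sigma_x,\qquad e_t=\sigma u_x+q_x+\lambda\phi z,\qquad z_t=(d_0z_x/v^2)_x-\phi z,\tag{1.1}$$

where

$$\sigma=\frac{\mu u_x}{v}-p,\qquad q=\frac{\kappa\theta_x}{v},\qquad \kappa=\kappa_1+\kappa_2v\theta^b,\qquad \phi=K_r\theta^\beta e^{-A_r/\theta},$$

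$$p=\frac{R\theta}{v}+\frac a3\theta^4,\qquad e=C_v\theta+av\theta^4,\qquad s=C_v\ln\theta+R\ln v+\frac43av\theta^3 .$$

Here $b,\beta\ge0$ and all other constants are positive. The initial data satisfy

$$\begin{gathered}(v_0-v_\pm,u_0-u_\pm,\theta_0-\theta_\pm)\in L^2(\mathbb R_\pm),\qquad (v_0,u_0,\theta_0)_x\in L^2(\mathbb R),\\ \inf v_0>0,\quad\inf\theta_0>0,\qquad z_0\in H^1\cap L^1,\quad 0\le z_0\le1.\end{gathered}\tag{1.2}$$

We assume that the Riemann problem for the Euler equations with end states $(v_\pm,u_\pm,\theta_\pm)$ is solved, without vacuum, by a 1-rarefaction and a 3-rarefaction. Either wave may be absent. Denote this solution by $(V^R,U^R,\Theta^R)(x/t)$.

Its values lie in a compact set $\mathcal K$ on which $\tilde p_{vv}>0$, where $\tilde p$ is the pressure as a function of $(v,s)$. If $C_v\ge R$, the formula in [1, §1] shows that $\tilde p_{vv}>0$ everywhere. The wave strength is $\delta=|v_+-v_-|+|u_+-u_-|$.

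We say that the solution *converges to the rarefaction wave* if it is global and

$$\sup_{t\ge0}\Big(\|(v,v^{-1},u,\theta,\theta^{-1})\|_{L^\infty}+\|(v_x,u_x,\theta_x)\|_{L^2}+\|z\|_{H^1}\Big)<\infty,\tag{1.3}$$

$$\lim_{t\to\infty}\sup_x\big|(v,u,\theta,z)(t,x)-(V^R,U^R,\Theta^R,0)(x/t)\big|=0.\tag{1.4}$$

### Previous results

The best result I know for this problem is due to Gong, He and Liao [1]. They prove convergence for $b>2$ and $\beta<b+3$, provided that both $a$ and $\delta$ are small in terms of the data. Smallness of $a$ makes $\tilde p$ convex on the relevant states. This convexity fails when radiation dominates.

Liao [2] treats a class of nonconstant viscosities that excludes constant $\mu$. For equal end states, Liao [3] proves convergence for $b>12/7$ and $\beta<b+9$, improving [4].

Even for the ideal heat-conducting gas, the large-data results I know require either an adiabatic exponent close to one [5] or weak waves [6, 7]. Results with neither the wave nor the data restricted are known for isentropic flow [8].

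### New results

**Theorem 1.** Let $9/7\le C_v/R\le8$, $3\le b\le8$ and $0\le\beta<b+3$. For every $a>0$, every wave strength and all data satisfying (1.2), the solution of (1.1) converges to the rarefaction wave.

For the second theorem, let $E_{t_0}$ be the relative entropy of the data with respect to the Riemann solution at time $t_0$. This is the quantity $E(0)$ defined in §2. In particular, $E_0$ is the relative entropy with respect to the Riemann step data.

**Theorem 2.** Let $a>0$, $C_v>0$, $b\ge0$ and $0\le\beta<b+9$. Given $\mathcal K$ and $H>0$, there are $t_*,\delta_*>0$, depending also on the coefficients, such that the solution converges to the rarefaction wave in each of the following cases.

1. $E_{t_0}+\|z_0\|_{L^1}+\sup v_0\le H$ for some $t_0\ge t_*$. The strength is arbitrary.
2. $E_0+\|z_0\|_{L^1}+\sup v_0\le H$ and $\delta\le\delta_*$.

Case 2 removes the smallness of $a$ on a larger range of $(b,\beta)$ than that of [1]. With $\delta=0$, it removes the restriction $b>12/7$ in [3]. Our proofs use $a>0$ and $\kappa_2>0$, so we make no claim for the ideal gas.

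### Method

For inviscid flow, the minimum entropy principle can be combined with relative entropy; compare [9]. Heat conduction destroys this principle. We show that it survives on large scales, because the entropy flux through particle paths is negligible.

The obstacle is the possible formation of very cold, dense regions. We control these with a two-point functional in the spirit of Glimm and Bony (§7). This gives growth of the relative entropy slower than any power of $t$ (§8). A weighted estimate then makes it bounded (§5).

Weights adapted to a wave were used by Goodman and in the $a$-contraction method [10]. A splitting of times by the size of the perturbation, as in §5, also appears in [11]. We further use Kanel's estimate for $v_x/v$ and the representation of $v$ due to Kazhikhov–Shelukhin and Jiang [12, 13].

We take the standard local theory for granted (cf. [1, §2], [3, §2]). There is a unique strong solution on a maximal interval $[0,T_*)$. Its perturbation is continuous in $H^1$, $(u,\theta,z)_x$ is locally in $L^2_tH^1_x$, and $0\le z\le1$. The solution continues as long as the $H^1$ norm of the perturbation, $1/v$ and $1/\theta$ remain bounded.

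## 2. Preliminaries

Unmarked integrals are over $\mathbb R$ with respect to $dx$. Double integrals include the time interval under consideration, and $\|\cdot\|$ is the $L^2(dx)$ norm. Put

$$p_g=\frac{R\theta}v,\qquad p_r=\frac a3\theta^4,\qquad w=\frac{v_x}v,\qquad j=\frac q\theta,$$

$$d_u=\frac{\mu u_x^2}{v\theta},\qquad d_\theta=\frac{\kappa\theta_x^2}{v\theta^2},\qquad d_r=\frac{\lambda\phi z}\theta,\qquad d=d_u+d_\theta+d_r,\qquad D=\int d.$$

Then

$$s_t=j_x+d,\qquad e_\theta\theta_t=q_x+\theta(d_u+d_r)-\theta p_\theta u_x,\qquad \iint\phi z\le\|z_0\|_{L^1}.\tag{2.1}$$

If $H(v,\theta)$ vanishes near the end states and $H_\theta=he_\theta$, it follows that

$$\frac d{dt}\int H+\int q(h_\theta\theta_x+h_vv_x)=\int h\theta(d_u+d_r)+\int(H_v-h\theta p_\theta)u_x.\tag{2.2}$$

### Relative entropy

For a Lipschitz reference $(V,U,\Theta)(t,x)$, set

$$P=p(V,\Theta),\qquad \psi=u-U,\qquad\chi=\theta-\Theta,\qquad\xi=s-s(V,\Theta).$$

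With $\Phi(r)=r-1-\ln r$, define

$$\begin{aligned}\eta&=\tfrac12\psi^2+e-e(V,\Theta)+P(v-V)-\Theta\xi\\&=\tfrac12\psi^2+C_v\Theta\Phi(\theta/\Theta)+R\Theta\Phi(v/V)+\tfrac a3v\chi^2(3\theta^2+2\theta\Theta+\Theta^2).\end{aligned}\tag{2.3}$$

Differentiating the first line and using the Gibbs relation gives

$$\eta_t+\Theta d=\big((\sigma+P)\psi+\chi j\big)_x+(\sigma+P)U_x+\Theta_xj-(U_t+P_x)\psi+P_t(v-V)-\Theta_t\xi+\lambda\phi z.\tag{2.4}$$

Fix $K_0\geq 2$ such that $2/K_0\le V,\Theta\le K_0/2$ and $|U|\le K_0/2$ on $\mathcal K$. Let $\mathcal G$ be the set where $K_0^{-1}\le v,\theta\le K_0$ and $|u|\le K_0$, and let $\mathcal B$ be its complement. By (2.3),

$$\eta\asymp|(v-V,\psi,\chi)|^2\ \text{ on }\mathcal G,\qquad \eta\asymp1+u^2+v+\theta+v\theta^4+|\ln v|+|\ln\theta|\ \text{ on }\mathcal B.\tag{2.5}$$

We use (2.5) throughout without comment.

Let $y(t,x)$ be the particle position: $y_x=v$, $y_t=u$, $y(0,0)=0$. Subscripts $t,x$ always denote Lagrangian derivatives, and $f_y=f_x/v$.

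Except in Step 1 of §8, our reference is the Riemann solution in *Eulerian* coordinates, evaluated at

$$\zeta=y(t,x)/\tau,\qquad\tau=t+t_0,\qquad t_0\ge1.$$

Put $E=\int\eta$. The reference is locally constant outside the fans, whose $y$-length is $O(\tau)$. In the fans it is a smooth function of $\zeta$, with $U'\asymp1$.

Let $c_s=V\sqrt{-\tilde p_v}$ and $\Gamma=Vp_\theta/e_\theta$, both evaluated at the reference. The Euler equations give

$$U_t=\psi U_y-VP_y,\qquad P_t=\psi P_y-c_s^2U_y/V,\qquad\Theta_t=\psi\Theta_y-\Gamma\Theta U_y.\tag{2.6}$$

Thus (2.4) becomes

$$\eta_t+\Theta d+U_y(\psi^2+\Pi)+\Theta_y\psi\xi=\big((\sigma+P)\psi+\chi j\big)_x+\mu U_yu_x+v\Theta_yj+\lambda\phi z,\tag{2.7}$$

where

$$\Pi=v(p-P)+c_s^2(v/V-1)-\Gamma\Theta\xi.$$

Integrating $(\theta^2)_x$ and $(\theta^{(b+1)/2})_x$ over $\{\theta>K_0\}$ and using Cauchy–Schwarz, we also obtain

$$\sup_x\theta^4+\sup_x\theta^{b+1}\lesssim ED\qquad\text{whenever }\sup_x\theta\ge2K_0.\tag{2.8}$$

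The next lemma replaces the convexity of $\tilde p$. It is used only in §8.

**Lemma 1.** If $9/7\le n:=C_v/R\le8$, then $\Pi\ge0$ and $\Pi+\Gamma\Theta\xi\ge-c_s^2$ for all positive $v,\theta,V,\Theta,a$.

*Proof.* Put $\alpha=4aV\Theta^3/(3R)$ and $k=1/\Gamma=(n+3\alpha)/(1+\alpha)$. Then

$$c_s^2=R\Theta\big(1+\Gamma(1+\alpha)\big),\qquad PV=R\Theta(1+\alpha/4).$$

Since $4(1+\alpha)^2\ge\alpha(n+3\alpha)$, we have $c_s^2\ge PV$. This proves the second inequality.

With $r=V/v$ and $h=\theta/\Theta$,

$$\frac{r\Pi}{\Gamma R\Theta}=r\big[k(h-1)-n\ln h\big]+r\ln r-r+1+\alpha\Big[\frac k4(h^4-1)-(h^3-1)\Big].$$

The minimum over $r>0$ is

$$f(h)=1-h^ne^{-k(h-1)}+\alpha\Big[\frac k4(h^4-1)-(h^3-1)\Big].$$

We have $f(1)=f'(1)=0$ and, with $X=kh$,

$$f'(h)=h^{n-1}e^{-k(h-1)}(X-n)+\alpha h^2(X-3).$$

It suffices to show that $f'$ has the sign of $h-1$. Since $k$ lies between $n$ and $3$, this is clear unless $X$ lies strictly between them. In that case the two terms have opposite signs.

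Consider the ratio of the positive term to the absolute value of the negative one. It equals $1$ at $h=1$. Its logarithmic derivative in $X$ is

$$\frac1{X-n}+\frac1{3-X}-\frac{3-n}X-1\ge\frac4{3-n}-\frac3n\ge0\qquad(9/7\le n<3),$$

$$\frac1{X-3}+\frac1{n-X}-\frac{n-3}X+1\ge\frac45-\frac53+1>0\qquad(3<n\le8).$$

The ratio is therefore nondecreasing, as required. ∎

## 3. Two estimates at high temperature

In this section we work on an interval $[t_1,t_2]$ and write $\theta_*=\sup_{[t_1,t_2]\times\mathbb R}\theta$.

**Lemma 2.** If $M\ge\sup E+\int D\,dt$ and $k\ge K_0$, then

$$\iint\theta d\lesssim\ln(3+\theta_*)\,(kM+Y_k),\qquad Y_k=\iint_{\theta>k}vp^2.$$

*Proof.* Apply (2.2) with $h=(1-k/\theta)_+$ and $H=\int_0^\theta he_\theta$. Both vanish for $\theta\le k$. Moreover $0\le H\le e$ and $|H_v-h\theta p_\theta|\lesssim p$. With $\mathcal V=\iint\theta(d_u+d_r)$, we get

$$\Big|k\iint_{\theta>k}d_\theta-\iint(\theta-k)_+(d_u+d_r)\Big|\lesssim M+\sqrt{\mathcal VY_k}.$$

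Hence $\mathcal V\lesssim kM+Y_k$. The same inequality at the level $k'=2^ik$ now gives $k'\iint_{\theta>k'}d_\theta\lesssim kM+Y_k$. Sum over the levels below $\theta_*$. ∎

The next lemma requires no lower bound for $v$.

**Lemma 3.** Let $N\ge1$. Suppose that $v(t,x)\asymp v(t,x')$ for $|x-x'|\le1/N$, and that a function $\omega$ satisfies

$$\omega\asymp(1+v\theta_*^3)^{-1},\qquad|\omega_x|+v|\omega_t|\le N\omega,$$

$$\sup_t\Big(E+\int\omega w^2\Big)+\iint(\theta d+\omega^2p_gw^2)+\|u_x(t_1)\|^2+\sup_x\theta(t_1)\le N.$$

Then $\theta_*\lesssim N^2\big(1+\theta_*^{\beta-b-2}\sup\omega^2\big)$.

*Proof.* We may assume $\theta_*\ge CN^2$ with $C$ large. Set

$$Z=\iint\frac{\omega^2u_{xx}^2}v,\qquad Y=\int_{t_1}^{t_2}\sup_x\frac{\omega u_x^2}v\,dt.$$

Multiply $u_t=\mu u_{xx}/v-\mu u_xw/v-p_x$ by $-(\omega^2u_x)_x$ and integrate. Since $vp_\theta\lesssim e_\theta\lesssim1/\omega$, we have $\omega^2vp_x^2\lesssim\theta_*(p_gw^2+\theta d_\theta)$. Consequently,

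$$Z\lesssim N+N^2\iint\frac{u_x^2}v+\iint\omega^2\Big(\frac{u_x^2w^2}v+vp_x^2\Big)\lesssim N(N^2+Y+\theta_*).$$

Integrating $|(\omega u_x^2/v)_x|$ gives $Y\lesssim\sqrt{NZ}+N^2+N\sqrt Y$. Therefore

$$Y\lesssim N^2+N\sqrt{\theta_*}.\tag{3.1}$$

Suppose $\theta(t,x)>\theta_*/2$. Let $I$ join $x$ to the nearest point where $\theta=\theta_*/4$. Then $|I|\lesssim N/\theta_*$, so $|I|\le1/N$ and $v\asymp v(t,x)$ on $I$. Thus $e\asymp\theta_*/\omega(t,x)$ on $I$, which improves the bound to $|I|\lesssim N\omega/\theta_*$. It follows that, at $(t,x)$,

$$\mathcal Q(t):=\int\theta d_\theta\gtrsim\Big(\frac1v+\theta_*^b\Big)\frac{\theta_*}{|I|}\gtrsim\Big(\frac1v+\theta_*^b\Big)\frac{\theta_*^2}{N\omega}.$$

At such points, (2.1) therefore gives

$$\theta_t-\frac{q_x}{e_\theta}\lesssim\frac{\omega u_x^2}v+\frac{\theta_*|u_x|}v+\omega\theta_*^\beta\lesssim\frac{\omega u_x^2}v+N\mathcal Q\big(1+\omega^2\theta_*^{\beta-b-2}\big).$$

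By the maximum principle, $\theta_*/2\lesssim Y+N^2(1+\theta_*^{\beta-b-2}\sup\omega^2)$. Now use (3.1). ∎

## 4. Bounded relative entropy implies convergence

**Proposition 4.** Let $b\ge0$ and $\beta<b+9$. Suppose that

$$E(t)\le K,\qquad\int_{t'}^tD\le K(1+\sqrt{t-t'})\qquad(0\le t'\le t<T).$$

Then the bounds (1.3) hold on $[0,T)$. The upper bound for $v$ depends only on $K$, $\sup v_0$, $\mathcal K$ and the coefficients. If $T=\infty$ and $\int_t^{t+1}D\to0$, then (1.4) holds.

*Proof.* **Step 1: the volume.** Let $I$ be a unit interval. We have $\int_I(u^2+v+e+|\ln v|+|\ln\theta|)\lesssim1$. Hence

$$\operatorname{osc}_I\theta^2+\operatorname{osc}_I\ln\theta\lesssim\sqrt D,\qquad\operatorname{osc}_Ip_r\lesssim\sqrt D+D.$$

Jensen's inequality gives $\int_Ip_g\ge c$. On at least half of every unit time interval, $D\le C$ and hence $c\le\theta\le C$ on $\mathbb R$. Call these times *good*.

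For $x\in I$, the momentum equation gives

$$\sigma(t,x)=\frac d{dt}\Big(\mu\int_I\ln v+\int_I\int_{x'}^xu\,dx''dx'\Big)-\int_Ip,$$

and the bracket is bounded. Thus $A(t',t)=\mu^{-1}\int_{t'}^t(\sigma+p_r)$ satisfies

$$\Big|\mu A+\int_{t'}^t\!\!\int_Ip_g\Big|\lesssim1+(t-t')^{3/4}.\tag{4.1}$$

In particular $A\le C-c(t-t')$. Since $\mu v_t=v(\sigma+p_r)+R\theta$,

$$v(t)=v(t')e^{A(t',t)}+\frac R\mu\int_{t'}^t\theta(t'')e^{A(t'',t)}dt''.\tag{4.2}$$

Taking $t'=0$ and using (2.8) gives $v\le C$.

Integrate (4.2) over $I$, with $t-t'\le1$. By (4.1),

$$c\le C\exp\Big(-\mu^{-1}\int_{t'}^t\!\!\int_Ip_g\Big)+C(t-t').$$

So $\int_{t'}^t\int_Ip_g$ is bounded for small $t-t'$, and hence for $t-t'\le1$. Therefore $A\ge-C$ on such intervals. Formula (4.2) and the good times now give $v\ge c$.

**Step 2: the temperature.** Fix $T'<T$. Let $\theta_*=\sup_{[0,T']\times\mathbb R}\theta$, which we may assume exceeds $K_0$, and put $L=\ln(3+\theta_*)$. By (2.8), $Y_{K_0}\lesssim1$ on unit time intervals. Lemma 2 gives $\iint\theta d\lesssim L$ on each of them.

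The function $W=\mu w-\psi$ satisfies

$$W_t+\mu^{-1}p_gW=-\mu^{-1}p_g\psi+p_\theta\theta_x+U_t.$$

For each $x$, the good times give $\int_{t'}^tp_g\ge c(t-t')-C$. The $L^2$ norm of the right side is at most

$$C(1+\sup_x\theta)+C\theta_*^{3/2}(1+\sup_x\theta^2)\Big(\int\theta d\Big)^{1/2}.$$

Duhamel's formula and (2.8) yield $\|w\|^2\lesssim\theta_*^3L$.

Let $\theta_*$ be attained at time $t_2$. Choose a good time $t_1\in[t_2-2,t_2-1]$, or $t_1=0$ if $t_2\le2$. Lemma 3 applies with $\omega=\theta_*^{-3}$ and $N=CL$. It gives $\theta_*\lesssim L^2(1+\theta_*^{\beta-b-8})$, so $\theta_*\le C$.

Now $e_\theta\theta_t-q_x\ge-v\theta^2p_\theta^2/(4\mu)\ge-C\theta$. The maximum principle, started at $0$ or at a good time, gives $\theta\ge c$.

**Step 3: derivatives.** We know that $v,\theta\asymp1$ and $\|v_x\|\lesssim1$. The equation for $z$ gives $\|z\|^2+\iint z_x^2\lesssim1$. Testing with $u_{xx}$ and $z_{xx}$, and using $\|f\|_\infty^2\le2\|f\|\|f_x\|$, we get

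$$\frac d{dt}\|(u_x,z_x)\|^2+c\|(u_{xx},z_{xx})\|^2\lesssim1+D+\|z_x\|^2.$$

The uniform Gronwall lemma bounds $\|(u_x,z_x)\|$, and also $\|(u_{xx},z_{xx})\|$ in $L^2$ of unit time intervals. Next multiply

$$q_t=(\kappa\theta_t/v)_x+(\kappa/v)_v(u_x\theta_x-v_x\theta_t)$$

by $q$ and use (2.1). The same interpolation gives

$$\frac d{dt}\|q\|^2+c\|q_x\|^2\lesssim1+D+\|u_{xx}\|^2.$$

This proves (1.3). It also bounds $(v,u,\theta,z)_t$ in $L^2$ of unit time strips.

**Step 4: convergence.** Take $t_n\to\infty$ and any $x_n$. A subsequence of the translates by $(t_n,x_n)$ converges locally uniformly on $[0,1]\times\mathbb R$. The reference converges to a constant state, since its derivatives are $O(1/\tau)$.

In the limit $u_x=\theta_x=z_x=0$, and the perturbation belongs to $L^2(\mathbb R)$. Hence $u,\theta$ equal the reference constants and $z=0$. The momentum equation gives $p_x=0$, so $v$ also equals its reference constant. Thus $\|(v-V,\psi,\chi,z)\|_\infty\to0$.

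Finally, let $X(\tau,y)$ be the mass coordinate of the Riemann solution, so that $(V,U,\Theta)=(V^R,U^R,\Theta^R)(X/\tau)$. Along particles, $X_t=\psi/V$. At $t=0$ we have $|X-x|\lesssim1+\sqrt{|x|}$. Hence $|X-x|\le o(t)+C\sqrt{|x|}$. Since the Riemann profile is Lipschitz and constant on two half-lines, (1.4) follows. ∎

## 5. A weighted estimate and the proof of Theorem 2

Set $\Psi=u_y-\theta U_y/\Theta$, $l=\ln(\theta/\Theta)$, and

$$D_*=\int\Big(\frac{\Psi^2}\theta+\kappa l_y^2\Big)dy+\int d_r\,dx.$$

**Proposition 5.** There are a weight $\varpi(\zeta)\asymp1$ and a number $\tau_*$ with the following property. Put $N=1+E$ and $\bar v=1+\sup_xv$. At almost every time at which

$$\tau\ge\tau_*,\qquad\bar vN^3\le\tau^{2/3},\tag{5.1}$$

we have

$$\frac d{dt}\int\varpi\eta+cD_*\le C\tau^{-5/4}+C\int\phi z,\qquad D\lesssim D_*+\frac1\tau.$$

All constants depend only on $\mathcal K$ and the coefficients.

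*Proof.* Let $\iota=1$ in the 1-fan and $\iota=-1$ in the 3-fan, so that $u-\zeta=\psi+\iota c_s$ there. Let $\varpi$ be continuous, equal to $1$ between the fans, and locally constant outside them. In the fans let $\varpi'=-\iota K\varpi$, with $K$ chosen below. Multiplying (2.7) by $\varpi$ gives

$$\begin{aligned}\frac d{dt}\int\varpi\eta+cD_*\le{}&C\int\phi z-\frac1\tau\int_{\rm fans}\varpi Q\,dx-\int\varpi(\mu U_y\Psi+\kappa\Theta_yl_y)\,dy\\&-\int\varpi_y\big(\mu\psi u_y+\kappa\chi(\ln\theta)_y\big)dy,\end{aligned}\tag{5.2}$$

where

$$Q=U'(\psi^2+\Pi)+\Theta'\psi\xi+K\big[c_s\eta+\iota\psi(\eta+v(p-P))\big].$$

**Step 1: the sign of $Q$.** Let $\pi$ be the linear part of $p-P$. The quadratic part of the bracket is

$$\tfrac12c_s(\psi+\iota V\pi/c_s)^2+c'\xi^2,\qquad c'>0.$$

On its kernel, $\xi=0$ and $\psi^2=-\tilde p_v(v-V)^2$. There the quadratic part of $\psi^2+\Pi$ equals $\frac12V\tilde p_{vv}(v-V)^2$, which is positive definite on that kernel. By compactness we can fix $K$ so that $Q\ge0$ in a uniform neighbourhood of the reference.

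When $\psi=\chi=0$, we have $\Pi=\Gamma\eta$, so $Q\ge Kc_s\eta$. If $|v-V|$ is bounded below, this is at least $c(1+v+|\ln v|)$. Changing $(\psi,\chi)$ by $\epsilon$ changes $Q$ by $O(\epsilon(1+v+|\ln v|))$. Hence there is $\epsilon_0>0$ such that

$$Q\ge0\ \text{ for all }v>0\ \text{ if }|(\psi,l)|\le\epsilon_0.$$

In general, $|Q|\lesssim(1+|\psi|)\eta$.

**Step 2: supremum bounds.** Let $S=\|(\psi,l)\|_\infty$ and $X=\sqrt{ND_*}+N/\tau$. Integrate $\min(|\psi|,1)|\psi_y|$ and $\min(|l|,1)|l_y|$, using $\psi_y=\Psi+\chi U_y/\Theta$. This gives $\min(S,S^2)\lesssim X$, so $S\lesssim X+\sqrt X$.

If $S\le\epsilon_0$, the $Q$ term in (5.2) is nonpositive. Otherwise $1+S\lesssim X$, and that term is $O(NX/\tau)$.

Let $\kappa_*=\sup_x\kappa$. By (2.8) and the definition of $D_*$,

$$\kappa_*\lesssim\bar v(1+ND),\qquad D\lesssim D_*+\tau^{-1}+N\kappa_*\tau^{-2}.$$

Under (5.1), these imply $D\lesssim D_*+1/\tau$ and $\kappa_*\lesssim\bar v(1+ND_*)$.

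**Step 3: the remaining terms.** Put $\bar\kappa=\kappa(V,\Theta)$. The functions $\varpi U_y$ and $\varpi\bar\kappa\Theta_y$ have total variation $O(1/\tau)$. Their integrals against $\psi_y$ and $l_y$ are therefore $O(S/\tau)$. The rest of the last two integrals in (5.2) is at most

$$\frac C\tau\int\Big(|\psi\Psi|+(|\kappa-\bar\kappa|+\kappa|\chi|)|l_y|\Big)dy+\frac C{\tau^2}\int_{\rm fans}(\theta|\psi|+\kappa|\chi|)\,dy.$$

Split these integrals between $\mathcal G$ and $\mathcal B$ and apply Cauchy–Schwarz. Apart from the reaction term, the right side of (5.2) is at most a constant times

$$\frac{NX+\sqrt X}\tau+\frac{\sqrt{ND_*}}\tau(1+X+\sqrt{\kappa_*})+\frac{\sqrt N}{\tau^{3/2}}+\frac N{\tau^2}(1+X+\kappa_*).$$

By Young's inequality, this is at most

$$\Big(\epsilon+\frac{CN}\tau+\frac{C_\epsilon\bar vN^2}{\tau^2}\Big)D_*+C_\epsilon\Big(\frac{N^{1/3}}{\tau^{4/3}}+\frac{\sqrt N}{\tau^{3/2}}+\frac{\bar vN^3}{\tau^2}\Big).$$

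Since $N\le\tau^{2/9}$, the last bracket is $O(\tau^{-5/4})$. Choose $\epsilon$ small and then $\tau_*$ large. ∎

*Proof of Theorem 2.* In case 1, condition (5.1) holds initially if $t_*$ is large. As long as it holds, Proposition 5 gives

$$E+\int_0^tD_*\le C(H),\qquad\int_{t'}^tD\le C(H)+C\ln(1+t-t').$$

Proposition 4 then gives $\bar v\le C(H)$, independently of $t_0$. For large $t_*$, the second inequality in (5.1) therefore stays strict. By continuity, (5.1) holds on $[0,T_*)$. Proposition 4 gives $T_*=\infty$, (1.3) and (1.4).

In case 2, the reference at time $t_0$ differs from the step data by $O(\delta)$, and only for $|y|\lesssim t_0$. Thus $E_{t_0}\le C(E_0+\delta^2t_0)$. Choose $t_0$ from case 1 with $H$ replaced by $C(H+1)$, and set $\delta_*=t_0^{-1/2}$. ∎

## 6. A polynomial bound for the volume gradient

From now on the hypotheses of Theorem 1 hold, $t_0=1$, and constants may depend on the data. Define

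$$M(T)=1+\sup_{[0,T]}E+\int_0^TD,\qquad B(T)=1+\sup_{[0,T]}\|w\|^2+\int_0^T\!\!\int p_gw^2.$$

**Proposition 6.** For $T<T_*$,

$$B\lesssim\big(M^3+M^2(1+T)^{4/7}\big)\ln^4(3+M+T),\qquad\sup_{[0,T]\times\mathbb R}v\lesssim MB.$$

*Proof.* Let $v_*=1+\sup v$ and $\theta_*=\sup\theta$ on $[0,T]\times\mathbb R$. Put

$$L=\ln(3+T+v_*+\theta_*),\qquad\mathcal W=\iint\theta d,\qquad X=M^3+M^2(1+T)^{4/7}.$$

Integrating $(\sqrt v)_x$ over $\{v>K_0\}$ gives $v_*\lesssim MB$.

**Step 1.** Since $\mu w_t=u_t+p_x$,

$$\frac d{dt}\int\Big(\frac\mu2w^2-w\psi\Big)+\int p_gw^2=\int p_\theta\theta_xw+\int\frac{u_x^2}v+\int(wU_t-U_yu_x).$$

By (2.6), the last integral is at most

$$\frac14\int p_gw^2+C\Big(D+\frac{\sqrt{MB}}\tau+\frac M{\tau^2}\Big).$$

Let $\Sigma=\{v\theta^3>K_0^4\}\subset\mathcal B$. Outside $\Sigma$ we have $p_r\lesssim p_g$. Everywhere,

$$p_g|\theta_xw|/\theta\le\epsilon p_gw^2+C_\epsilon\theta d_\theta.$$

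Therefore

$$B\lesssim L^2M+\mathcal W+\sup_{t\le T}\Big|\int_0^t\!\!\int_\Sigma(p_r)_xw\Big|.\tag{6.1}$$

**Step 2: the radiation pressure.** Apply (2.2) with

$$h=\mathbf 1_\Sigma\int_{K_0^4\theta^{-3}}^v\frac{4a\theta^3}{3\kappa(v',\theta)}dv',\qquad H=\int_0^\theta he_\theta\,d\theta'.$$

This choice gives $qh_vv_x=\mathbf 1_\Sigma(p_r)_xw$. Direct integration and differentiation show that

$$h+v|h_v|+\theta|h_\theta|\lesssim L\min(v\theta^3,\theta^{3-b}).$$

Since $3\le b\le8$, the minimum is at most $1$ for $\theta\ge1$, and at most $\min(v\theta^3,\theta^{-5})$ for $\theta\le1$. On $\Sigma$ we have $e_\theta\lesssim v\theta^3$ and $\theta p_\theta\lesssim\theta^4$. Also $\int_0^1\min(v\theta^6,\theta^{-2})d\theta\lesssim v^{1/8}$. It follows that

$$\theta h+\theta^2|h_\theta|\lesssim L(\theta+\sqrt v),\qquad H/v+|H_v|+h\theta p_\theta\lesssim L(v^{1/8}+\theta^4)\mathbf 1_\Sigma.$$

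Cauchy–Schwarz and (2.8) give

$$\iint_{\mathcal B}|u_x|\lesssim M\sqrt T,\qquad\iint_{\theta>2K_0}v\theta^8\lesssim M^3.\tag{6.2}$$

In particular $\iint_{\theta>2K_0}\theta^4|u_x|\lesssim\mathcal W+M^3$. So (2.2) and (6.1) yield

$$B\lesssim L^2M+L\Big(\mathcal W+M^3+v_*^{1/2}M+v_*^{1/8}M\sqrt{1+T}\Big).$$

Using $v_*\lesssim MB$ and Young's inequality, we obtain

$$B\lesssim L\mathcal W+L^2X.\tag{6.3}$$

**Step 3: the bound for $\mathcal W$.** For $k\ge2K_0$, the function $f=\sqrt{p_g}\,(1-k/(2\theta))_+$ is nonzero on a set of measure $O(M/k)$. Also $f_x^2\lesssim p_gw^2+\theta d_\theta$. Hence

$$\iint_{\theta>k}\theta p_g\lesssim M\int\sup_xf^2\,dt\lesssim\frac{M^2}k(B+\mathcal W).$$

Since $vp^2\lesssim\theta p_g+v\theta^8$, Lemma 2 and (6.2) give

$$\mathcal W\lesssim L\Big(kM+M^3+\frac{M^2}k(B+\mathcal W)\Big).$$

Choose $k=C'L^2M^2$ with $C'$ large. Together with (6.3), this gives

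$$\mathcal W\lesssim L^3X,\qquad B\lesssim L^4X.\tag{6.4}$$

**Step 4: the bound for $L$.** On intervals of length $1/B$, the oscillation of $\ln v$ is at most $1$. Let $\tilde v$ be a mollification of $v$ in $x$ at this scale. Then $\tilde v\asymp v$ and $|\tilde v_x|\lesssim B\tilde v$. Since $v_t=u_x$, also $|\tilde v_t|\lesssim B^{3/2}M^{1/2}$.

Lemma 3 applies with $\omega=(1+\tilde v\theta_*^3)^{-1}\le1$ and $N\lesssim(LX)^C$. Because $\beta<b+3$, it gives $\theta_*\lesssim(LX)^C$. The same type of bound holds for $v_*$. Thus $L\lesssim\ln(3+M+T)$, and (6.4) completes the proof. ∎

## 7. The entropy flux is negligible

**Proposition 7.** Fix $\gamma>0$ and $C_0\ge1$. Let $T<T_*$, $T\le\Lambda$, and let $M\ge M(T)$ satisfy

$$C_0^{-1}\Lambda^\gamma\le M\le C_0\Lambda,\qquad\int_0^T\!\!\int_{|x|<\Lambda}p\le C_0\Lambda^2.$$

Then, uniformly in such $T$ and $M$,

$$\int_0^T\!\!\int_{|x|<\Lambda}|j|=o(\Lambda M)\qquad(\Lambda\to\infty).$$

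*Proof.* We have $|j|\lesssim\sqrt{\theta^bd_\theta}+\sqrt{d_\theta/v}$. Put $\nu=(\ln\Lambda)/M$, which tends to zero.

**Step 1: reduction to the cold region.** By (2.8), for $k\ge2K_0$,

$$\int_{\theta>k}\theta^b\le k^{-2}\sup_x\theta^{b+1}\int_{\theta>k}\theta\lesssim k^{-2}M^2D.$$

Taking $k=\ln\Lambda$ gives

$$\iint_{|x|<\Lambda}\theta^b\lesssim k^b\Lambda^2+M^3/k^2=o(\Lambda^2M).$$

By Cauchy–Schwarz, the first part of $|j|$ contributes $o(\Lambda M)$. On $\{\theta>\nu/2\}$ we have $1/v\lesssim p/\nu$. There the second part contributes $O(\sqrt{M\Lambda^2/\nu})=o(\Lambda M)$.

For the cold region, set

$$f=(1-\theta/\nu)_+,\qquad\sigma_g=\frac{\mu u_x}v-p_g,\qquad d_\sigma=\frac{v\sigma_g^2}\theta,\qquad g=\frac f\theta d_\theta+\frac{f^2}\theta(d_\sigma+d_r).$$

Multiplying $p_g=\mu u_x/v-\sigma_g$ by $\sqrt{v/\theta}$ gives $\sqrt{p_g}\lesssim\sqrt{d_u}+\sqrt{d_\sigma}$. Hence $\sqrt{d_\theta/v}\lesssim\sqrt{gd}$ on $\{\theta\le\nu/2\}$. It remains to prove

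$$\iint g=o(\Lambda^2M).\tag{7.1}$$

For large $\Lambda$, the set $\{\theta<\nu\}$ is initially empty. At all times its measure is at most

$$m:=CM/|\ln\nu|=o(M).$$

**Step 2: a one-point functional.** Use (2.2) with $h=-f^2/\theta^2$ and

$$H=\int_\theta^\infty|h|e_\theta\,d\theta'\gtrsim f^3/\theta.$$

We have $\theta^2h_\theta=2f/\theta$ and $\sigma_gu_x=\theta(d_\sigma+R\sigma_g)/\mu$. Therefore

$$\frac d{dt}\int H+c\int g\le-\frac R\mu\int\frac{f^2}\theta\sigma_g+C\int_{\theta<\nu}\sqrt{vd}.\tag{7.2}$$

The next step cancels the first term on the right.

**Step 3: a two-point functional.** Primes denote values at $x'$. With $r=u-u'$, let

$$F(r,\theta,\theta')=\frac{2f^2f'^2}{f^2+f'^2}\cdot\frac r{r^2+\theta+\theta'},\qquad\mathcal I(t)=\int_{x<x'}F\,dx\,dx'.$$

The first factor is defined as zero when $f=f'=0$. The function $F$ is locally $C^{1,1}$ for positive temperatures, and vanishes unless $\theta,\theta'<\nu$. Homogeneity of the two factors gives

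$$\begin{gathered}|F|\lesssim f^2\theta^{-1/2},\qquad|F_r|\lesssim\theta^{-1},\qquad|F_{rr}|+|F_\theta|\lesssim f\theta^{-3/2},\\|F_{r\theta}|\lesssim f\theta^{-2},\qquad|F_{\theta\theta}|\lesssim\theta^{-5/2}.\end{gathered}\tag{7.3}$$

In particular, $|\mathcal I|\lesssim m^{3/2}(\int H)^{1/2}$. Exchanging $x$ and $x'$ changes the sign of $F$, so

$$\frac{d\mathcal I}{dt}=\int_{\mathbb R^2}\operatorname{sgn}(x'-x)(F_ru_t+F_\theta\theta_t)\,dx\,dx'.$$

Substitute

$$u_t=(\sigma_g)_x-(p_r)_x,\qquad e_\theta\theta_t=q_x+\sigma_gu_x-4p_ru_x+\theta d_r,$$

and integrate $(\sigma_g)_x$ and $q_x$ by parts. On the diagonal, $2F_r=f^2/\theta$ and $F_\theta=0$. The diagonal contribution is therefore exactly $\int f^2\sigma_g/\theta$.

To estimate the other terms, we use (7.3), $e_\theta\gtrsim1$, and $\kappa\lesssim e_\theta$. The last bound holds because $\theta\le1$ and $b\ge3$. We obtain

$$|\sigma_g|\big((|F_{rr}|+|F_\theta|)|u_x|+|F_{r\theta}\theta_x|\big)+\frac{|qF_{r\theta}u_x|}{e_\theta}+|F_\theta|\theta d_r\lesssim\sqrt{gd},$$

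$$|F_r(p_r)_x|+|F_\theta p_ru_x|\lesssim\sqrt{vd}.$$

Finally, $|(1/e_\theta)_x|\lesssim v\theta^3e_\theta^{-2}(|w|+|\theta_x|/\theta)$. Hence

$$|qF_{\theta\theta}\theta_x|+|qF_\theta(1/e_\theta)_x|\lesssim\theta^{-1/2}d_\theta+\theta\sqrt{d_\theta}\,|w|\lesssim\sqrt{gd}+\nu^{-1/2}d+\nu\sqrt d\,|w|.$$

Integration in $x'$ costs a factor $m$. Thus

$$\Big|\frac{d\mathcal I}{dt}-\int\frac{f^2}\theta\sigma_g\Big|\lesssim m\int_{\theta<\nu}\Big(\sqrt{gd}+\nu^{-1/2}d+\sqrt{vd}+\nu\sqrt d\,|w|\Big).$$

Use this to eliminate the stress term in (7.2). Integration in time and Young's inequality give

$$\iint g\lesssim m^3+m^2M+m\nu^{-1/2}M+(1+m)M\sqrt\Lambda+m\nu\sqrt{M\Lambda B}.$$

The first four terms are $o(\Lambda^2M)$. By Proposition 6, $B\lesssim\Lambda^3\ln^4\Lambda$. The last term is therefore $O(\Lambda^2\sqrt M\ln^3\Lambda)$. This is also $o(\Lambda^2M)$, because $M\gtrsim\Lambda^\gamma$. This proves (7.1). ∎

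## 8. Proof of Theorem 1

If $u_+=u_-$, the wave is trivial and Theorem 2 applies. We may therefore assume $u_+>u_-$.

### Step 1. Global existence and a linear bound

For large $\Lambda$, let $(\hat V,\hat U,\hat\Theta)(x)$ interpolate the end states linearly on $[-\Lambda,\Lambda]$ and equal them outside. Let $\hat E$ be the corresponding relative entropy. By (2.4),

$$\frac d{dt}\Big(\hat E-\mu\int\hat U_x\ln v\Big)+cD+\int\hat U_xp\le C+C\sqrt{\hat E/\Lambda}+\frac C\Lambda\int_{|x|<\Lambda}|j|+\lambda\int\phi z.$$

Here $\hat E(0)\lesssim\Lambda$, $|\int\hat U_x\ln v|\lesssim1+\hat E/\Lambda$, and $\hat U_x\asymp1/\Lambda$ on $(-\Lambda,\Lambda)$. Hence, for $t\le\Lambda$ with $t<T_*$,

$$\hat M(t):=\sup_{[0,t]}\hat E+\int_0^tD+\frac1\Lambda\int_0^t\!\!\int_{|x|<\Lambda}p\le C_1\Lambda+\frac{C_1}\Lambda\int_0^t\!\!\int_{|x|<\Lambda}|j|.\tag{8.1}$$

Suppose $\hat M(t)\le2C_1\Lambda$. The mean of $y$ over $[0,\Lambda]$ moves with bounded speed, and $\int_0^\Lambda v\lesssim\Lambda$. So $|y(t,0)|\lesssim\Lambda$. Also $|y(t,x)-y(t,0)|\ge c|x|-C\Lambda$.

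Both references therefore equal the end states for $|x|\ge C\Lambda$. Consequently $M(t)\le C\Lambda$. By Proposition 7 with $M=C\Lambda$, the last term in (8.1) is $o(\Lambda)$. For large $\Lambda$ this strictly improves the assumed bound, which thus persists by continuity.

Proposition 4 now gives $T_*=\infty$. We have also shown that, for a constant $K$ and all $t\ge0$, $\Lambda\ge1$,

$$M(t)\lesssim\tau,\qquad\int_0^\Lambda\!\!\int_{|x|<\Lambda}p\lesssim\Lambda^2,\qquad(V,U,\Theta)=(v_\pm,u_\pm,\theta_\pm)\ \text{ for }\pm x\ge K\tau.\tag{8.2}$$

### Step 2. An averaged minimum entropy principle

Use $\tau=1+t$ as the time variable. Fix $\gamma=1/100$ and put

$$\tilde M(\tau)=M(t)+\tau^\gamma,\qquad J(\tau,x)=\int_0^t|j|\,dt',\qquad\xi_0=\xi|_{t=0}\in L^2\cap L^\infty.$$

By (8.2) and Proposition 7,

$$\int_{|x|\le2K\tau}J(\tau,x)\,dx=o\big(\tau\tilde M(\tau)\big).\tag{8.3}$$

Given a compactly supported BV function $\alpha(x)\ge0$ and $\ell>0$, define

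$$\bar\alpha(x)=\frac1{2\ell}\int_{x-\ell}^{x+\ell}\ \inf_{|x''-x'|\le\ell}\alpha(x'')\,dx'.$$

Then

$$0\le\bar\alpha\le\alpha,\qquad\int(\alpha-\bar\alpha)\le4\ell\operatorname{TV}(\alpha),\qquad|\bar\alpha_x(x)|\le\frac1{2\ell}\operatorname{osc}_{[x-2\ell,x+2\ell]}\alpha.\tag{8.4}$$

The reference entropy is constant, so $\xi_t=j_x+d$ with $d\ge0$. Therefore

$$\int\bar\alpha(\xi-\xi_0)\ge-\int|\bar\alpha_x|J.\tag{8.5}$$

### Step 3. A modified relative entropy

Fix a large final time $\tau=S$. Let $\vartheta(x)$ equal $\frac12\min\Theta$ for $|x|\le KS$, equal $\theta_\pm$ for $\pm x\ge2KS$, and be linear in between. For $\tau\le S$, the function $\Theta-\vartheta$ has compact support and lies between $0$ and $(1-c)\Theta$. Define

$$\mathcal F=E+\int(\Theta-\vartheta)(\xi-\xi_0),\qquad\mathcal P=\int U_y\big[\Pi+\Gamma\Theta(\xi-\xi_0)\big].$$

By (2.6) and (2.7),

$$\frac{d\mathcal F}{dt}+\int\vartheta d+\int U_y\psi^2+\mathcal P=\int\big(\vartheta_xj-\Theta_y\psi\xi_0+\mu U_yu_x+\lambda\phi z\big).$$

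The indefinite term $\Theta_y\psi\xi$ has cancelled. We have

$$|\Theta_y\psi\xi_0|\le U_y\psi^2+C\xi_0^2/\tau.$$

Since $E\lesssim\tau$, also $\int\mu U_yu_x\le\frac12\int\vartheta d+C/\tau$. Using (8.3), we obtain

$$\mathcal F(S)+c\int_1^SD\,d\tau+\int_1^S\mathcal P\,d\tau\le C(1+\ln S)+o(\tilde M(S)).\tag{8.6}$$

We now bound $\mathcal F$ and $\mathcal P$ from below. Write $\tilde M=\tilde M(S)$ and take $\ell=\epsilon\tilde M$, with $0<\epsilon<1$ fixed.

**The term $\mathcal F(S)$.** Take $\alpha=\Theta-\vartheta$. By (2.3), $\eta+\Theta\xi\ge-C$. Hence

$$\eta+(\alpha-\bar\alpha)(\xi-\xi_0)\ge c\eta-C(\alpha-\bar\alpha).$$

An $x$-interval of length $4\ell$ has $y$-length $O(\tilde M)$. Thus (8.4) gives $|\bar\alpha_x|\lesssim1/(\epsilon S)$. Since $\operatorname{TV}(\alpha)\lesssim1$, (8.3)–(8.5) yield

$$\mathcal F(S)\ge cE(S)-C\epsilon\tilde M-\epsilon^{-1}o(\tilde M).\tag{8.7}$$

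**The term $\mathcal P$ for $S/2\le\tau\le S$.** Take $\alpha=\Gamma\Theta U_y$, whose total variation is $O(1/S)$. The two inequalities of Lemma 1 give

$$U_y\Pi+(\alpha-\bar\alpha)(\xi-\xi_0)\ge-C(\alpha-\bar\alpha).$$

The function $\alpha$ jumps only at the edges $y=\zeta_i\tau$ of the fans, of which there are at most four. Let $x_i(\tau)$ be their mass coordinates. By (8.4),

$$|\bar\alpha_x|\lesssim\frac1{\epsilon S^2}+\frac1{\ell S}\sum_i\mathbf 1_{\{|x-x_i(\tau)|\le2\ell\}}.$$

We claim that, for every $x$,

$$\big|\{\tau\in[S/2,S]:|x-x_i(\tau)|\le2\ell\}\big|\lesssim\tilde M.\tag{8.8}$$

Let $\ell_1=K_1\tilde M$, with $K_1$ a large constant. The claim is trivial unless $\ell_1/S$ is small, so assume that it is.

Let $I(\tau)$ be the mass interval occupying $[\zeta_i\tau,\zeta_i\tau+\ell_1]$. Then $|I|\asymp\ell_1$. Let $X(\tau)$ be the $y$-average of the mass coordinate over this window. We have

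$$|X-x_i|\lesssim\ell_1,\qquad\frac{dX}{d\tau}=\frac1{\ell_1}\int_I(\zeta_i-U-\psi)\,dx.$$

At the edge, $|\zeta_i-U|=c_s$. So $\zeta_i-U$ has a fixed sign and is bounded away from zero on $I$. On the other hand,

$$\int_I|\psi|\le\sqrt{2|I|\tilde M}\lesssim K_1^{-1/2}|I|.$$

Thus $X$ is monotone with speed bounded below. This proves (8.8).

It follows that $\int_{S/2}^S|\bar\alpha_x|\,d\tau\lesssim1/(\epsilon S)$ for every $x$. Since $J$ is nondecreasing in time, (8.3)–(8.5) give

$$\int_{S/2}^S\mathcal P\,d\tau\ge-C\epsilon\tilde M-\epsilon^{-1}o(\tilde M).\tag{8.9}$$

### Step 4. Conclusion

The quantity $\mathcal P$ does not depend on the final time, so (8.9) applies to every late dyadic block. On a bounded initial interval we use $\mathcal P\ge-C$, which follows from Lemma 1 and (8.2). Combining (8.6), (8.7) and (8.9), we find that for every $\epsilon>0$ and all $S\ge1$,

$$E(S)+\int_1^SD\,d\tau\le C_\epsilon+C\ln S+\epsilon\sum_{1\le2^k\le S}\tilde M(2^{-k}S).$$

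Put $\mathcal M(S)=\sup_{1\le\tau\le S}\tau^{-\gamma}\tilde M(\tau)$. The sum is at most $CS^\gamma\mathcal M(S)$. Hence $\mathcal M\le C_\epsilon+C\epsilon\mathcal M$. Choosing $\epsilon$ small gives

$$M(t)\lesssim\tau^{1/100}.$$

Proposition 6 now yields

$$(1+\sup_xv)(1+E)^3\lesssim\tau^{4/7+7/100}\ln^4(2+\tau)=o(\tau^{2/3}).$$

So (5.1) holds for all large times. By Proposition 5, $E$ is bounded, $D_*$ is integrable at infinity, and $D\lesssim D_*+1/\tau$ for large times. Proposition 4 gives (1.3) and (1.4). ∎
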